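\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\QM}{\mathcal Q^1\mathcal M}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dth}{d_{\mathrm{Th}}}
\newcommand{\tec}{Teichm\"uller }

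\title{The geodesic flow of the Thurston metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan and Wolf constructed two geodesic flows for the Thurston metric over moduli space and asked about their invariant measures, ergodicity and mixing. We answer this question. Up to a set which is null for every invariant probability measure, their discontinuous flow is the \tec geodesic flow. In the same sense, their continuous flow is a union of explicit finite extensions of products of \tec flows, on the surface and on its subsurfaces.

We deduce that the continuous flow has a unique measure of maximal entropy. It is mixing, has entropy $6g-6$, and corresponds to the Liouville measure of the Thurston metric. Although an open dense set of points wanders, every geodesic ray with a Lebesgue typical endpoint equidistributes to this measure. We also describe and count closed orbits.
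\end{abstract}

\maketitle
\tableofcontents

%=====================================================
\section{Introduction}

\subsection{Overview}
Geodesics of Thurston's asymmetric metric \cite{Th} branch, so the metric has no geodesic flow in the usual sense. Rafi asked for a suitable substitute \cite[Problem 3.10]{Su}. Pan and Wolf \cite{PW1} gave two, both built from their \emph{harmonic stretch lines}. The first flow, $\psi$, remembers the endpoint of a geodesic and is continuous. The second, $\phi$, remembers a stretched measured lamination and is not. They proposed the problem of finding the invariant measures of these flows and deciding whether they are ergodic and mixing.

We solve that problem here. The results are of three kinds.

First, we identify all invariant probability measures. For $\phi$ they are those of the \tec flow. For $\psi$ there are more: a higher order zero of a quadratic differential splits into finitely many cases, and \tec flows of proper subsurfaces appear as well (Theorems \ref{thm:main} and \ref{thm:phi}).

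Second, we single out one measure in three ways. It is the Liouville measure of the metric, it is the unique measure of maximal entropy, and it governs typical geodesic rays (Theorems \ref{thm:liouville}, \ref{thm:entropy} and \ref{thm:generic}). The first and third descriptions do not depend on any choice of preferred geodesics.

Third, we describe the closed orbits (Theorem \ref{thm:closed}).

The starting point is the following observation. A harmonic stretch line is generated by dilating a flat surface of infinite area. Poincar\'e recurrence forces this flat surface to be a union of cones, and so forces the hyperbolic surface to be glued from regular ideal polygons. The gluing data then make up the real part of a second flat surface, of finite area, which moves by the \tec flow.

\subsection{The flows}
Let $S$ be a closed oriented surface of genus $g\geq2$, with \tec space $\T$, mapping class group $\Mod$ and moduli space $\M$. Put $h=6g-6$. We identify measured laminations with measured foliations. Set
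\begin{align*}
\V&=\Big\{(Y,\eta)\in\T\times\ML:\ \max_{\mu\neq0}\ i(\eta,\mu)/\ell_Y(\mu)=1\Big\},\\
\PP&=\{(Y,\mu)\in\T\times\ML:\ \ell_Y(\mu)=1\}.
\end{align*}
Each is a copy of $\T\times\PML$. The flows of Pan and Wolf are
\[
\psi_t(Y,\eta)=(Y_t,e^t\eta)\ \text{ on }\V,\qquad
\phi_t(Y,\mu)=(Y_t,e^{-t}\mu)\ \text{ on }\PP .
\]
For $\psi$, the path $Y_t$ is the unit speed harmonic stretch line through $Y$ which converges to $[\eta]$. For $\phi$, it is a particular harmonic stretch line through $Y$ which stretches exactly the support of $\mu$. We recall the details in Section \ref{sec:background}.

We write $q(\eta,\mu)$ for the quadratic differential with vertical lamination $\eta$ and horizontal lamination $\mu$. It exists when $\eta$ and $\mu$ \emph{bind}, that is, when $i(\eta,\cdot)+i(\mu,\cdot)>0$ on $\ML\setminus\{0\}$, and it depends continuously on the pair \cite{GM}. The \tec flow is $g_tq(\eta,\mu)=q(e^t\eta,e^{-t}\mu)$. Let $\nu$ be the Masur--Veech probability measure on the bundle $\QM$ of unit area differentials over $\M$.

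Throughout, an \emph{invariant measure} of a flow is an invariant Borel probability measure on the quotient by $\Mod$.

\subsection{Invariant measures}
Call a geodesic lamination $\lambda$ \emph{polygonal} if it is chain-recurrent, has no closed leaves, and cuts $S$ into ideal polygons. It then consists of minimal components $\lambda_1,\dots,\lambda_r$ and finitely many isolated leaves. Let $S_j$ be the subsurface filled by $\lambda_j$. Let $\hat S_j$ be obtained from $S_j$ by collapsing each boundary circle to a marked point.

\begin{definition}
A \emph{decorated system} $(\lambda;q_1,\dots,q_r)$ consists of
\begin{enumerate}[(i)]
\item a polygonal lamination $\lambda$ whose minimal components are uniquely ergodic, and
\item for each minimal component $\lambda_j$, a unit area differential $q_j$ over the \tec space of $\hat S_j$, with at most simple poles at the marked points, whose horizontal lamination is supported on $\lambda_j$ and which has no horizontal saddle connection.
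\end{enumerate}
Marked points count as endpoints of saddle connections. Let $\DD$ be the space of decorated systems. The flow $g_t$ acts on $\DD$ by fixing $\lambda$ and moving all the $q_j$ at once.
\end{definition}

\begin{theorem}[Invariant measures of $\psi$]\label{thm:main}
There are a Borel set $\RR\subset\V$, invariant under $\psi$ and $\Mod$, and a $\Mod$-equivariant Borel isomorphism $\Pi:\RR\to\DD$ such that:
\begin{enumerate}[(a)]
\item $\Pi\circ\psi_t=g_t\circ\Pi$ for all $t$;
\item every invariant measure of $\psi$ gives full mass to $\RR/\Mod$;
\item a point of $\DD/\Mod$ is determined by the collection of unmarked differentials $q_j$, up to a number of choices bounded in terms of $g$.
\end{enumerate}
In particular $\Pi$ induces a bijection from the invariant measures of $\psi$ to those of $g_t$ on $\DD$.
\end{theorem}

The correspondence is explicit. If $\Pi(Y,\eta)=(\lambda;q_1,\dots,q_r)$, then $\lambda$ is the maximally stretched lamination, $\eta$ is the sum of the vertical laminations of the $q_j$, and $Y\setminus\lambda$ consists of regular ideal polygons.

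\begin{remark}\label{rmk:examples}
When $S_1=S$, the lamination $\lambda$ is obtained by drawing disjoint diagonals in the complementary polygons of $\lambda_1$. So the decoration at a zero with $p$ prongs is a face of the associahedron of a $p$-gon. In general the decoration is a decomposition of $S\setminus\bigcup_j\lambda_j$ into ideal polygons.

If $r=1$ and $\lambda_1$ is not orientable, every such decomposition is chain-recurrent. Indeed, the geodesic flow on the unit vectors tangent to $\lambda_1$ is then minimal, so each added leaf lies on closed $\epsilon$-chains. It follows that a pseudo-Anosov class on a proper subsurface, with non-orientable foliations, gives closed orbits of $\psi$ with reducible monodromy. These have no counterpart in $\QM$.
\end{remark}

\begin{theorem}[Invariant measures of $\phi$]\label{thm:phi}
There are invariant Borel subsets of $\PP/\Mod$ and of $\QM$, each of full mass for every invariant measure, and a Borel isomorphism between them which conjugates $\phi_t$ to $g_t$.
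\end{theorem}

\subsection{The Liouville measure and the measure of maximal entropy}
Let $E_Y(\mu)\in T_Y^*\T$ be the differential at $Y$ of the length function of $\mu$. Thurston showed that $E_Y:\ML\to T^*_Y\T$ is a homeomorphism and that the dual Thurston norm of $E_Y(\mu)$ is $\ell_Y(\mu)$ \cite[Theorem 5.1]{Th}. So $\PP$ is the unit cotangent bundle of the Thurston metric. As such it carries a \emph{Liouville measure}: the measure of a set is the symplectic volume of the cone over it in the unit disk bundle. Its projection to $\M$ is the \emph{Holmes--Thompson volume}. Replacing the symplectic volume by the product of the Weil--Petersson and Thurston measures gives \emph{Mirzakhani's measure} on $\PP$.

A unit speed geodesic $Y_t$ is \emph{calibrated} by $(Y,\mu)\in\PP$ if $Y_0=Y$ and $\ell_{Y_t}(\mu)=e^t$ for all $t\in\R$.

\begin{theorem}[Liouville measure]\label{thm:liouville}
The Liouville measure of the Thurston metric is a constant multiple of Mirzakhani's measure. Almost every unit covector calibrates exactly one geodesic, namely its $\phi$-orbit. The flow $\phi$ preserves the Liouville measure, which is finite on $\PP/\Mod$, and after normalization it is isomorphic to $(\QM,\nu,g_t)$. In particular it is ergodic and mixing.
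\end{theorem}

Almost every $q$ has a maximal, uniquely ergodic horizontal lamination, and then admits exactly one decoration. Hence $\nu$ has a unique lift $m_0$ to $\RR/\Mod$. The proof of Theorem \ref{thm:liouville} shows that $m_0$ is also the image of the normalized Liouville measure under the map which sends a covector to the geodesic it calibrates.

\begin{theorem}[Entropy]\label{thm:entropy}
Every invariant measure of $\psi$ has entropy at most $6g-6$, with equality only for $m_0$. The measure $m_0$ is mixing. On the other hand, an open dense subset of $\V/\Mod$ consists of wandering points.
\end{theorem}

\subsection{Typical rays and closed orbits}
Thus $\psi$ is not topologically transitive, and the support of $m_0$ is nowhere dense. Nevertheless $m_0$ attracts typical orbits, and indeed arbitrary geodesics with typical endpoints.

\begin{theorem}[Equidistribution]\label{thm:generic}
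There is a set $G\subset\PML$ of full Lebesgue measure with the following property. Let $Y_t$ be any unit speed Thurston geodesic ray converging to $[\eta]\in G$, with $\eta$ scaled so that $(Y_0,\eta)\in\V$. Then
\[
\lim_{T\to\infty}\frac1T\int_0^TF(Y_t,e^t\eta)\,dt=\int F\,dm_0
\]
for every bounded continuous $F$ on $\V/\Mod$. In particular $Y_t$ equidistributes in $\M$ with respect to the normalized Holmes--Thompson volume.
\end{theorem}

Let $s_p$ be the number of sets of pairwise disjoint diagonals of a $p$-gon, including the empty set. Thus $s_3,s_4,s_5=1,3,11$.

\begin{theorem}[Closed orbits]\label{thm:closed}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\gamma$ be a pseudo-Anosov class with non-orientable foliations, whose singularities have $p_1,\dots,p_k$ prongs. Exactly $s_{p_1}\cdots s_{p_k}$ harmonic stretch lines are translated forward by some positive power of $\gamma$.
\item The number of closed orbits of $\psi$ with pseudo-Anosov monodromy and period at most $R$ is asymptotic to $e^{hR}/(hR)$.
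\end{enumerate}
\end{theorem}

\subsection{Previous results}
The link between the two metrics goes back to the horocyclic foliations of Thurston \cite{Th} and the shear coordinates of Bonahon \cite{Bo1}. Mirzakhani \cite{Mi} used them to conjugate the earthquake flow to the horocycle flow almost everywhere. Her map takes stretch lines along maximal measured laminations to \tec geodesics.

Calderon and Farre \cite{CF1,CF2} extended her map to a Borel isomorphism, studied where it is continuous, and classified the measures invariant under earthquakes and their dilation flow together. They showed that measured laminations with regular complementary polygons correspond to differentials without horizontal saddle connections; see also Farre \cite{Fa}. The isomorphism in Theorem \ref{thm:phi} is their map on that locus, and the one in Theorem \ref{thm:liouville} is Mirzakhani's. Stretch lines preserved by powers of pseudo-Anosov classes, also on subsurfaces, appear in \cite{LPST,PS}.

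What is added here is that recurrence forces a harmonic stretch line to be regular, the description of all the regular lines, including those with isolated leaves and those supported on subsurfaces, and the consequences for $\psi$. The identification of the Liouville measure is a short deduction from \cite{Bo1,Bo2,SB}, and may be known to experts.

The scope of the paper is limited in three ways. We take the main theorems of \cite{PW1} as input. We reduce the invariant measures to those of \tec flows, which are too numerous to list, and we rely on deep results about those flows \cite{Ma2,Ve,Ha,EMR}. We obtain no rate of mixing for continuous observables.

\subsection{Organization of the paper}
Section \ref{sec:background} states the results we use. Section \ref{sec:regular} constructs $\RR$ and $\Pi$. Section \ref{sec:recurrence} contains the recurrence argument and proves Theorems \ref{thm:main} and \ref{thm:phi}. Theorem \ref{thm:liouville} is proved in Section \ref{sec:liouville}, Theorems \ref{thm:entropy} and \ref{thm:closed} in Section \ref{sec:entropy}, and Theorem \ref{thm:generic} in Section \ref{sec:generic}.

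%=====================================================
\section{Definitions and background}\label{sec:background}

\subsection{The Thurston metric}
The distance is $\dth(Y,Z)=\log\max_\mu\ell_Z(\mu)/\ell_Y(\mu)$. For $Y\ne Z$, the maximally stretched lamination $\Lambda(Y,Z)$ is chain-recurrent and contains the support of every $\mu$ realizing the maximum. It is upper semicontinuous in $(Y,Z)$, and it is a simple closed geodesic for almost every pair \cite[Theorems 8.4 and 10.7]{Th}.

\begin{lemma}\label{lem:busemann}
Let $Y_t$ be a unit speed geodesic ray converging to $[\eta]$, with $(Y_0,\eta)\in\V$. Then $(Y_t,e^t\eta)\in\V$. If $\ell_{Y_0}(\mu)=i(\eta,\mu)=1$, then $\ell_{Y_t}(\mu)=e^t$.
\end{lemma}

\begin{proof}
There are constants $c_T$ with $c_T\ell_{Y_T}\to i(\eta,\cdot)$ uniformly on compact subsets of $\ML$. Therefore
\[
\max_\zeta\frac{i(\eta,\zeta)}{\ell_{Y_t}(\zeta)}=\lim_{T\to\infty}c_Te^{T-t}=e^{-t},
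\]
where the last equality follows from the case $t=0$. This gives the first claim and the inequality $\ell_{Y_t}(\mu)\geq e^t$. The reverse inequality holds because $\dth(Y_0,Y_t)=t$.
\end{proof}

\subsection{Harmonic stretch lines}
We use the following results. The numbers in brackets refer to \cite{PW1}.

\smallskip\noindent
\textbf{(H1)} [Theorems 1.6, 1.10; Proposition 13.13.] Each ordered pair of distinct points lies on a unique harmonic stretch line. Each $v=(Y,\eta)\in\V$ determines a unique such line through $Y$ converging to $[\eta]$, and the resulting flow $\psi$ is continuous. We put $\Lambda(v)=\Lambda(Y,Y_1)$; it is constant along orbits. The map $(v,t)\mapsto(Y,Y_t)$ is a continuous bijection from $\V\times(0,\infty)$ to the space of pairs of distinct points, hence a homeomorphism by invariance of domain.

\smallskip\noindent
\textbf{(H2)} [Theorem 1.5; Lemmas 7.7, 7.8; Proposition 7.11.] Let $f:X\to Y\setminus\lambda$ be a harmonic diffeomorphism from a possibly disconnected punctured Riemann surface. Its Hopf differential $\Phi$ has poles of order at least two at the punctures. Then $f$ defines a unit speed geodesic $Y_t$, with harmonic diffeomorphisms $f_t:X\to Y_t\setminus\lambda$ of Hopf differential $e^{2t}\Phi$. The map $f_t\circ f^{-1}$ extends across $\lambda$ and multiplies arc length on $\lambda$ by $e^t$. For $t>0$ it stretches strictly less elsewhere.

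The vertical foliation of $4\Phi$, pushed forward by $f$, extends to a measured foliation $\eta$ of $Y$. It is orthogonal to $\lambda$, has a Lipschitz tangent field near $\lambda$, and measures arc length along $\lambda$. We have $(Y,\eta)\in\V$ and $Y_t\to[\eta]$. The corresponding foliation of $Y_t$ is $e^t\eta$.

\smallskip\noindent
\textbf{(H3)} [Theorems 1.3, 3.9; Lemmas 4.1, 4.6; Proposition 8.1.] Let $X_n$ diverge in $\T$, and let $f_n:X_n\to Y$ be harmonic with Hopf differential $\Phi_n$. A subsequence converges to a map $f:X\to Y\setminus\lambda$ as in (H2), and the line defined by $f$ is a harmonic stretch line. The components of $(X,|\Phi|)$ are exactly the pointed limits of $(X_n,|\Phi_n|)$ based at zeros.

Let $A_{n,R}\subset X_n$ be the set of points at distance at least $R$ from the zeros. Then $\lambda=\lim_{R}\lim_n f_n(A_{n,R})$ in the Hausdorff topology. A horizontal segment in $A_{n,R}$ is mapped within $\epsilon(R)$ of the geodesic corresponding to its leaf, where $\epsilon(R)\to0$ independently of $n$. (This last estimate is Minsky's.)

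\smallskip\noindent
\textbf{(H4)} [Theorem 12.5; Propositions 12.6, 12.9.] The line of $v\in\V$ is defined by a unique map $f_v:X\to Y\setminus\Lambda(v)$ as in (H2), up to conformal equivalence. Let $\Phi_v$ be its Hopf differential. For $0<u<e^{-2}$, the difference of harmonic map energies $\mathrm{En}(\cdot,Y)-u\,\mathrm{En}(\cdot,Y_1)$ has a unique minimum $X_{v,u}\in\T$. (This is due to Tholozan.) As $u\to e^{-2}$, the harmonic maps $X_{v,u}\to Y$ converge to $f_v$ in the sense of (H3).

\smallskip\noindent
\textbf{(H5)} [Theorems 5.7, 7.1; Remarks 5.8, 7.2.] A harmonic diffeomorphism from $\C$ onto an ideal polygon is determined up to isometry by its polynomial Hopf differential. For a given polygon, it is also determined by the tree dual to its horizontal foliation.

The monomial $z^{p-2}dz^2$ therefore gives a map onto the regular ideal $p$-gon which is equivariant for the dihedral group. We call it the \emph{symmetric map}. It is the only harmonic diffeomorphism from $\C$ onto that polygon whose horizontal tree is a star. It sends the vertical prongs to the perpendiculars from the center to the sides. We call the feet of these perpendiculars the \emph{midpoints} of the sides.

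\smallskip\noindent
\textbf{(H6)} [Theorems 1.1, 8.7.] The $\phi$-orbit of $(Y,\mu)$ is the harmonic stretch line defined by the unique map $f:X\to Y\setminus\supp\mu$ whose horizontal foliation consists of half-planes and half-infinite cylinders. This gives a map $J:\PP\to\V$ with $J\circ\phi_t=\psi_t\circ J$ and $\Lambda(J(Y,\mu))=\supp\mu$. The line is a limit of harmonic map rays which depend continuously on $(Y,\mu)$, so $J$ is Borel.

\subsection{Transverse cocycles}
A \emph{transverse cocycle} for a lamination $\lambda$ is a symmetric, $\pi_1(S)$-invariant function $\sigma(P,Q)$ on pairs of components of $\widetilde S\setminus\widetilde\lambda$, such that $\sigma(P,R)=\sigma(P,Q)+\sigma(Q,R)$ whenever $Q$ separates $P$ from $R$. Equivalently, it is a system of real weights on a train track carrying $\lambda$ snugly. The space $\HH(\lambda)$ of cocycles carries Thurston's intersection form $\omega$. On a trivalent track, $\omega$ is a sum over the switches of $2\times2$ determinants of weights. Let $\HH^+(\lambda)$ be the set of $\sigma$ with $\omega(\sigma,\mu)>0$ for every nonzero transverse measure $\mu$ on $\lambda$.

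\smallskip\noindent
\textbf{(C1)} \cite{Bo1}. Let $\hat\lambda$ be maximal. The shear cocycle $Y\mapsto\hat\sigma_Y$ is a real analytic diffeomorphism $\T\to\HH^+(\hat\lambda)$, and $\ell_Y(\mu)=\omega(\hat\sigma_Y,\mu)$ for transverse measures $\mu$ on $\hat\lambda$. Here $\hat\sigma_Y(T,T')$ is the signed distance between the base points on the facing sides of the triangles $T$ and $T'$, after these sides are identified by the horocyclic foliation. The base point of a side is the projection of the opposite vertex.

\smallskip\noindent
\textbf{(C2)} Let $\mu$ be a minimal filling measured lamination on a closed surface with marked points. Let $q$ have horizontal lamination $\mu$ and no horizontal saddle connection. The signed horizontal distances between the vertical prongs of $q$ define a cocycle $I(q)$. The map $I$ is a bijection from the set of such $q$ onto $\HH^+(\supp\mu)$, and $q$ has area $\omega(I(q),\mu)$.

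Without marked points, this is the case of an empty arc system in \cite[Theorem E]{CF1}. The general case follows by passing to a Galois cover branched to order four at each marked point and taking invariants of the deck group. Positivity is unaffected, since transverse measures can be averaged over that group.

%=====================================================
\section{Regular lines}\label{sec:regular}

Fix a polygonal lamination $\lambda$ with minimal components $\lambda_1,\dots,\lambda_r$, and let $\lambda_0$ be their union. We say that $Y$ is \emph{regular for} $\lambda$ if every component of $Y\setminus\lambda$ is a regular ideal polygon and, on every isolated leaf, the midpoints coming from the two sides coincide.

\subsection{Gluing regular polygons}
Suppose that all components of $Y\setminus\lambda$ are regular. Let $P,Q$ be polygons in the universal cover, joined by a transversal which crosses each intermediate polygon between two adjacent sides. The horocycles in the corresponding spikes identify the facing sides of $P$ and $Q$. The \emph{midpoint shear} of $P$ and $Q$ is the signed distance between the midpoints of these sides.

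\begin{proposition}\label{prop:gluing}
Midpoint shears extend to a transverse cocycle $\sigma_Y$. The map $Y\mapsto\sigma_Y$ is a bijection from the set of surfaces regular for $\lambda$ onto $\prod_j\HH^+(\lambda_j)$. Moreover $\ell_Y(\mu)=\omega(\sigma_Y,\mu)$ for every transverse measure $\mu$ on $\lambda$.
\end{proposition}

\begin{proof}
Triangulate the polygons to obtain a maximal lamination $\hat\lambda\supset\lambda$. We compare $\hat\sigma_Y$ with a fixed cocycle $c$ which records the shapes of the regular polygons.

Give each polygon $P$ its regular structure. Let $a$ and $b$ each be a triangle of $P$ or a side of $P$. Define $\kappa_P(a,b)$ as the shear in (C1), using the midpoint as the base point of a side. This function is additive across any triangle separating $a$ from $b$. It vanishes on two adjacent sides of $P$, because their midpoints lie on one horocycle about the common vertex.

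For triangles $T,T'$ of $\widetilde S\setminus\widetilde{\hat\lambda}$, put
\[
c(T,T')=\sum_P\kappa_P(a_P,b_P).
\]
The sum is over the polygons met by a geodesic from $T$ to $T'$. Here $a_P=T$ if $T\subset P$, and otherwise $a_P$ is the side through which the geodesic enters; $b_P$ is defined likewise from the other end. In any hyperbolic metric, non-adjacent sides of a polygon are a definite distance apart, so only finitely many terms are nonzero. Additivity of the $\kappa_P$ shows that $c\in\HH(\hat\lambda)$.

We claim that $\omega(c,\mu)=0$ for every transverse measure $\mu$. Compute on trivalent train track neighborhoods of $\hat\lambda$ whose ties become shorter and shorter. A short tie crosses intermediate polygons only between adjacent sides, so the weights of $c$ stay bounded. The weights of $\mu$ tend to zero, as there are no closed leaves. The number of switches is fixed. The claim follows.

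A polygon is determined by the shears across its diagonals. So all polygons of $Y$ are regular if and only if $\sigma_Y:=\hat\sigma_Y-c$ vanishes on pairs of triangles in the same polygon, that is, $\sigma_Y\in\HH(\lambda)$. By the definition of $c$, the cocycle $\sigma_Y$ then extends the midpoint shears. The midpoints match on all isolated leaves if and only if $\sigma_Y$ lies in $\HH(\lambda_0)=\bigoplus_j\HH(\lambda_j)$.

Finally, by the claim, a cocycle $\sigma\in\HH(\lambda_0)$ is positive if and only if $\sigma+c\in\HH^+(\hat\lambda)$. The proposition now follows from (C1).
\end{proof}

\subsection{Symmetric maps define harmonic stretch lines}
The next statement is closely related to the characterization of harmonic stretch lines in \cite{PW2}. We give a direct proof, using an approximation by multicurves as in the appendix of \cite{PW1}.

\begin{proposition}\label{prop:harmonic}
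Let $Y$ be regular for $\lambda$, and let $f$ be the symmetric map onto each component of $Y\setminus\lambda$. Then $f=f_v$ for some $v\in\V$, and $\Lambda(v)=\lambda$.
\end{proposition}

\begin{proof}
As $\lambda$ is chain-recurrent, it is the Hausdorff limit of multicurves $\alpha_n$. By \cite{Wo}, there is $X_n\in\T$ such that the Hopf differential $\Phi_n$ of the harmonic map $f_n:X_n\to Y$ has horizontal foliation $n\alpha_n$. Thus $\Phi_n$ is a union of horizontal cylinders of height $n$. The area $\|\Phi_n\|$ tends to infinity, since $2\|\Phi_n\|-\ell_Y(n\alpha_n)$ is bounded \cite[Lemma 3.12]{PW1}. So $X_n$ diverges. Let $f':X\to Y\setminus\lambda'$ be a subsequential limit given by (H3).

The set $f_n(A_{n,R})$ lies within $\epsilon(R)$ of $\alpha_n$, so $\lambda'\subset\lambda$. The middle curves of the cylinders lie in $A_{n,n/2}$, and their images approach $\alpha_n$. Hence $\lambda'=\lambda$. In particular each component of $X$ is a copy of $\C$.

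A saddle connection of $\Phi_n$ which is not horizontal has length at least $n$. So every saddle connection of the limit differential is horizontal, and the horizontal tree of each component of $X$ is a star. By (H5), $f'=f$. By (H3), $f$ defines a harmonic stretch line. By (H2) this line stretches exactly the chain-recurrent lamination $\lambda$, and (H4) completes the proof.
\end{proof}

\subsection{From regular lines to quadratic differentials}
Let $Y$, $\lambda$ and $v=(Y,\eta)$ be as in Proposition \ref{prop:harmonic}. Write $\sigma_Y=\sum_j\sigma_j$ with $\sigma_j\in\HH^+(\lambda_j)$.

\begin{lemma}\label{lem:collapse}
We have $\eta=\sum_j\eta_j$, with $\eta_j$ a measured lamination in $S_j$. For each nonzero transverse measure $\mu$ on $\lambda_j$, the pair $\eta_j,\mu$ binds $\hat S_j$. The differential $q(\eta_j,\mu)$ has no horizontal saddle connection, has area $\ell_Y(\mu)$, and satisfies $I(q(\eta_j,\mu))=\sigma_j$.
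\end{lemma}

\begin{proof}
In each polygon, the foliation $\eta$ has one singular point, with prongs ending at the midpoints. By dihedral symmetry, each other leaf cuts off a spike, and its endpoints lie on one horocycle about that spike. Thus $\eta$ and the horocyclic foliation have the same holonomy across each spike. Both are Lipschitz and orthogonal to $\lambda$, and $\lambda$ meets a transversal in a set of measure zero. So they have the same holonomy along short transversals. Since $\eta$ measures arc length on $\lambda$, midpoint shears are signed $\eta$-distances between prongs.

On an isolated leaf two prongs meet and form a saddle connection of $\eta$. These saddle connections, with the centers of the polygons, form a graph $\Gamma$ dual to the isolated leaves. Each component of $\Gamma$ is a spine of a component of $S\setminus\lambda_0$. A nonsingular leaf segment of $\eta$ in $S\setminus\lambda_0$ goes around one spike, so both its ends lie on the same $\lambda_j$.

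Cutting $S$ along the edges of $\Gamma$ therefore gives $r$ pieces. The $j$th piece contains $\lambda_j$, and its boundary circles are made of leaves of $\eta$. Collapse each circle to a point, and mark this point unless the corresponding component of $\Gamma$ is a tree. We obtain $\hat S_j$ with a measured foliation $\eta_j$, and $\eta=\sum_j\eta_j$. The foliation $\eta_j$ is transverse to $\lambda_j$ and has exactly one singular or marked point in each complementary region.

Now collapse each spike of $\hat S_j\setminus\lambda_j$ along the leaves of $\eta_j$. This turns $\mu$ into a foliation transverse to $\eta_j$ whose separatrices are the collapsed spikes. The resulting flat surface is $q(\eta_j,\mu)$, and it has no horizontal saddle connection. Its horizontal distances are $\eta$-distances, so its cocycle is $\sigma_j$. Its area is $\omega(\sigma_j,\mu)=\ell_Y(\mu)$.
\end{proof}

\begin{definition}
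A point $v=(Y,\eta)\in\V$ is \emph{regular} if $\Lambda(v)$ is polygonal with uniquely ergodic minimal components, $Y$ is regular for $\Lambda(v)$, and $f_v$ is symmetric on each component. Let $\RR$ be the set of regular points. For $v\in\RR$, let $\mu_j$ be the transverse measure of unit length on $\lambda_j$, and set
\[
\Pi(v)=\big(\Lambda(v);\,q(\eta_1,\mu_1),\dots,q(\eta_r,\mu_r)\big).
\]
\end{definition}

\begin{proposition}\label{prop:bijection}
The set $\RR$ is invariant, and $\Pi:\RR\to\DD$ is a $\Mod$-equivariant bijection satisfying (a) and (c) of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Fix $\lambda$. By Proposition \ref{prop:harmonic} and (H4), regular points with $\Lambda(v)=\lambda$ correspond to surfaces regular for $\lambda$. By Proposition \ref{prop:gluing}, these correspond to tuples $(\sigma_j)$. By (C2) and unique ergodicity, each $\sigma_j$ corresponds to exactly one unit area differential $q_j$ as in the definition of $\DD$. Lemma \ref{lem:collapse} says that the composite of these bijections is $\Pi$. Equivariance is clear.

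A multiple of a monomial is a monomial, and $f_t\circ f^{-1}$ preserves prongs and hence midpoints. So $\RR$ is invariant. The map $\psi_t$ multiplies $\eta_j$ by $e^t$. It also multiplies lengths along $\lambda$ by $e^t$, so it replaces $\mu_j$ by $e^{-t}\mu_j$. This is (a).

The unmarked differential $q_j$ determines the lamination $\lambda_j$, with its boundary leaves and spikes, up to homeomorphism. To recover $(S,\lambda)$ one must glue ideal polygons to these boundary leaves and to one another. The polygons have total area $4\pi(g-1)$, so the number of their sides is bounded, and so is the number of gluing patterns. The pattern determines the decorated system up to a homeomorphism of $S$. This is (c).
\end{proof}

%=====================================================
\section{Recurrence forces regularity}\label{sec:recurrence}

\subsection{A scale for the Hopf differential}
For a quadratic differential $\Phi$, let $D(\Phi)\subset[0,\infty)$ be the set of lengths of flat geodesic paths which begin and end at zeros. Constant paths are allowed. For the differentials considered here, $D(\Phi)$ is closed and discrete. Put
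\[
s(v)=\inf\big(D(\Phi_v)\setminus\{0\}\big)\in(0,\infty].
\]
By (H2) and the uniqueness in (H4), the function $s$ is $\Mod$-invariant and
\begin{equation}\label{eq:scale}
s(\psi_tv)=e^ts(v).
\end{equation}

\begin{lemma}\label{lem:scale}
The function $s$ is Borel. It is infinite at $v$ if and only if $f_v$ is, on each component, the symmetric map onto a regular ideal polygon.
\end{lemma}

\begin{proof}
Fix $u<e^{-2}$. The function minimized in (H4) is continuous in $v$. It is bounded below by $(1-ue^2)\mathrm{En}(\cdot,Y)$, so it is proper, locally uniformly in $v$. Its unique minimum $X_{v,u}$ is therefore continuous in $v$. So is the Hopf differential $\Phi_{v,u}$ of the harmonic map $X_{v,u}\to Y$.

Under pointed convergence of flat surfaces, zeros converge to zeros, and every zero of the limit arises in this way. The metrics are nonpositively curved, so the lengths of geodesic representatives of paths converge as well. Thus $v\mapsto D(\Phi_{v,u})$ is continuous, as a map to the closed subsets of $[0,\infty)$ with the topology of local Hausdorff convergence. By (H4), $D(\Phi_{v,u})\to D(\Phi_v)$ as $u\to e^{-2}$. Hence $D(\Phi_v)$, and so $s(v)$, is a Borel function of $v$.

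Suppose $s(v)=\infty$. A component of $(X,|\Phi_v|)$ is complete, is nonpositively curved, and contains a zero. Any two zeros in its universal cover would be joined by a geodesic, so the cover contains exactly one. The deck group fixes this point and acts freely, so it is trivial. The component is thus a flat cone, isomorphic to $(\C,z^kdz^2)$ for some $k\geq1$. Now apply (H5). The converse is clear.
\end{proof}

The lamination $\Lambda(v)$ is upper semicontinuous, hence Borel. The other sets and functions used below are obtained from $Y$, $\eta$ and $\Lambda(v)$ by countable operations and by taking minima over compact sets, and are Borel too. In particular $\RR$ and $\Pi$ are Borel. The inverse of $\Pi$ is Borel by the Lusin--Souslin theorem.

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:bijection}, only (b) remains. Let $m$ be an invariant measure. We use Poincar\'e recurrence in the following form.
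\begin{quote}
$(*)$ Let $B\subset\V/\Mod$ be an invariant Borel set, and let $F:B\to(0,\infty)$ be Borel. If $F(\psi_tv)\to0$ as $t\to-\infty$ for every $v\in B$, then $m(B)=0$.
\end{quote}
Indeed, almost every point of $\{F>1/n\}$ returns to that set at arbitrarily negative times, so each such set is null.

\smallskip\noindent
\textbf{Step 1: the polygons are regular.} Apply $(*)$ to $s$ on the set $\{s<\infty\}$, using \eqref{eq:scale}. By Lemma \ref{lem:scale}, for almost every $v$ the complement of $\Lambda(v)$ consists of regular polygons and $f_v$ is symmetric.

\smallskip\noindent
\textbf{Step 2: there are no closed leaves.} Where $\Lambda(v)$ has a closed leaf, let $F(v)$ be the length of the shortest one. It is multiplied by $e^t$ under $\psi_t$. By $(*)$, the lamination $\Lambda(v)$ is almost surely polygonal.

\smallskip\noindent
\textbf{Step 3: the midpoints match.} There are finitely many isolated leaves. Where the two midpoints differ on one of them, let $F(v)$ be the least nonzero distance between two such midpoints. The maps $f_t\circ f^{-1}$ preserve midpoints and multiply arc length by $e^t$, so $F$ is multiplied by $e^t$. By $(*)$, the surface $Y$ is almost surely regular for $\Lambda(v)$.

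\smallskip\noindent
\textbf{Step 4: unique ergodicity.} Lemma \ref{lem:collapse} now applies to almost every $v$. Let $F(v)$ be the least systole of the punctured Riemann surface underlying $q(\eta_j,\mu)$, where $j$ varies and $\mu$ ranges over the transverse measures of unit length on $\lambda_j$. These measures form a compact simplex, so $F(v)>0$.

Suppose that some $\lambda_j$ is not uniquely ergodic, and fix such a $\mu$ on it. The horizontal foliation of $q(\eta_j,\mu)$ is minimal but not uniquely ergodic. By Masur's criterion \cite{Ma3}, the surfaces underlying $g_tq(\eta_j,\mu)$ leave every compact subset of moduli space as $t\to-\infty$. These differentials are among those which define $F(\psi_tv)$, so $F(\psi_tv)\to0$. By $(*)$, this happens only on a null set.

Hence almost every $v$ is regular. \qed

\subsection{Proof of Theorem \ref{thm:phi}}
Let $\PP_{\mathrm{reg}}$ be the set of $(Y,\mu)\in\PP$ such that $\mu$ is uniquely ergodic and cuts $Y$ into regular ideal polygons. Such a $\mu$ is minimal and fills $S$.

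We claim that $J^{-1}(\RR)=\PP_{\mathrm{reg}}$. If $(Y,\mu)\in\PP_{\mathrm{reg}}$, then the horizontal trees in (H6) are stars. The harmonic map is symmetric by (H5), and $J(Y,\mu)$ is regular. Conversely, suppose $J(Y,\mu)$ is regular. Then $\supp\mu$ is polygonal and has no isolated leaves. All sides of a polygon lie in the same minimal component, and $S$ is connected, so $\supp\mu$ is minimal. It is uniquely ergodic and its polygons are regular. This proves the claim.

If $m$ is invariant for $\phi$, then $J_*m$ is invariant for $\psi$. So $m$ is carried by $\PP_{\mathrm{reg}}/\Mod$, by Theorem \ref{thm:main}(b).

The map $\Pi\circ J$ is a Borel isomorphism from $\PP_{\mathrm{reg}}$ onto the decorated systems without isolated leaves, and it conjugates $\phi_t$ to $g_t$. These systems are just the unit area differentials on $S$ with no horizontal saddle connection and with uniquely ergodic horizontal lamination. They have full mass for every invariant measure of $g_t$. To see this, apply the argument of $(*)$ to the length of the shortest horizontal saddle connection, and then use Masur's criterion. \qed

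%=====================================================
\section{The Liouville measure}\label{sec:liouville}

The space $\ML$ is covered by finitely many cones $C(\tau)$ of nonnegative weights on complete trivalent train tracks. On $C(\tau)$, the Thurston measure is a constant multiple of the volume of the form $\omega$.

\begin{lemma}\label{lem:lipschitz}
The map $E_Y$ is Lipschitz on $C(\tau)$, locally uniformly in $Y$.
\end{lemma}

\begin{proof}
Represent a tangent vector $w\in T_Y\T$ by a smooth variation $\dot g$ of the metric. Then $E_Y(\mu)(w)$ is the integral of $\frac12\dot g(\gamma',\gamma')$ along the leaves $\gamma$ of $\mu$. Cut each geodesic carried by $\tau$ at the orthogonal projections of the switches on its train path. This gives
\[
E_Y(\mu)(w)=\sum_b\int_0^{\mu(b)}F_b\big(\gamma_\mu(x)\big)\,dx .
\]
Here $b$ runs over the branches, and $\gamma_\mu(x)$ is the train path of the leaf at height $x$ in the band $b$ of the foliated band complex of $\mu$. The functions $F_b$ are bounded and do not depend on $\mu$. Train paths are uniform quasi-geodesics. So $F_b$ varies by at most $C\theta^n$, for some $\theta<1$, among paths which agree for $n$ steps in both directions.

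Let $\delta=\|\mu-\mu'\|$, and follow the leaves starting at the same height $x$ in the two band complexes. While they pass through the same branches, their heights after $k$ steps differ by at most $Ck\delta$. So they can part at step $k$ only if the first leaf passes within $Ck\delta$ of a cusp. Holonomy preserves measure, so this happens for a set of $x$ of measure $O(k\delta)$. The leaves therefore part within $n$ steps on a set of measure $O(n^2\delta)$. Summing over $n$,
\[
|E_Y(\mu)(w)-E_Y(\mu')(w)|\leq C'\delta\Big(1+\sum_nn^2\theta^n\Big).
\]
The constants are locally uniform in $(Y,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
For almost every $\mu\in C(\tau)$, the support of $\mu$ is maximal and $\HH(\supp\mu)$ is the space of all real weights on $\tau$. At such a point, the derivative of $\ell_Y$ in the direction of a weight $a$ is the length of the cocycle $a$ \cite{Bo2}. This length is $\omega(\hat\sigma_Y,a)$, where $\hat\sigma_Y$ is the shear cocycle for $\supp\mu$ \cite{Bo1}.

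Consider the function $(Y,\mu)\mapsto\ell_Y(\mu)$. Its derivative in $Y$ is $E_Y(\mu)$, which is Lipschitz in $\mu$ by Lemma \ref{lem:lipschitz}. Its derivative in $\mu$ is smooth in $Y$ for almost every $\mu$. Mixed partial derivatives commute as distributions. So for almost every $(Y,\mu)$,
\begin{equation}\label{eq:jacobian}
D_\mu E_Y(a)(w)=\omega\big(d\hat\sigma_Y(w),a\big)\qquad(w\in T_Y\T).
\end{equation}

By S\"ozen and Bonahon \cite{SB}, the map $d\hat\sigma_Y$ takes the Weil--Petersson form to a universal multiple of $\omega$. Hence \eqref{eq:jacobian} shows that $E_Y$ has constant Jacobian with respect to the Thurston measure and the Lebesgue measure on $T_Y^*\T$ dual to the Weil--Petersson volume. The constant depends only on $g$. Since $E_Y$ is injective and Lipschitz, the area formula shows that it carries the first measure to a fixed multiple of the second.

The symplectic volume of $T^*\T$ is the product of the Weil--Petersson volume and this dual Lebesgue measure. Also, $E_Y$ is homogeneous and carries $\ell_Y$ to the dual norm. So the Liouville measure is a multiple of Mirzakhani's measure.

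For almost every $(Y,\mu)$, the lamination $\mu$ is maximal and uniquely ergodic. Let $Y_t$ be a geodesic calibrated by such a point. Then $\Lambda(Y_s,Y_t)=\supp\mu$ for all $s<t$. The harmonic stretch line through $Y_s$ and $Y_t$ is therefore Thurston's stretch line along $\supp\mu$ \cite[Lemma 7.10]{PW1}. So $Y_t$ is that stretch line, which is the $\phi$-orbit.

On these points $\Pi\circ J(Y,\mu)=q(\eta,\mu)$, where $\eta$ is the horocyclic foliation. This is the map of \cite{Mi}, which takes Mirzakhani's measure to a finite multiple of $\nu$. The remaining assertions follow from Theorem \ref{thm:phi} and the mixing of $\nu$ \cite{Ma2,Ve}.
\end{proof}

%=====================================================
\section{Entropy and closed orbits}\label{sec:entropy}

\subsection{Entropy of \tec flows}
We use the following theorem of Hamenst\"adt \cite[Theorem 2]{Ha}, which extends work of Bufetov and Gurevich \cite{BG}. On a component of a stratum whose marked points are all simple poles, the Masur--Veech measure is the unique measure of maximal entropy. Its entropy is the complex dimension of the stratum. The theorem omits the once-marked torus and the sphere with four poles. There the flow is the geodesic flow of a hyperbolic orbifold, normalized to have maximal entropy $2$.

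\begin{lemma}\label{lem:entropy}
An invariant measure of the \tec flow in genus $k$ with $n$ marked points has entropy at most $6k-6+2n$.
\end{lemma}

\begin{proof}
We may assume that the measure is ergodic, so that it lives on one stratum. Forgetting a marked point at a zero is finite-to-one and preserves entropy. By the theorem above, it remains to show that a marked regular point adds at most $1$ to the entropy. On a torus without singularities, one marked point is kept in the base.

The fibers of the map forgetting a regular point are the flat surfaces themselves, up to finite groups, and $g_t$ acts on them affinely. Choose a Borel cross-section for the base flow which lies in a compact part of the stratum and has return times $\rho\geq R$. Partition the flat surfaces over the section, measurably, into pieces of diameter at most $\epsilon$, so that every $\epsilon$-ball meets a bounded number of pieces. The image of a piece at the next return meets at most $Ce^{\rho}$ pieces, with $C$ independent of $\epsilon$ and $R$.

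Letting $\epsilon\to0$, we see that the relative entropy of the return map is at most the mean of $\rho+\log C$. By Abramov's formula, the relative entropy of the flow is at most $1+(\log C)/R$. Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
By the ergodic decomposition it suffices to treat an ergodic measure $m$. By Theorem \ref{thm:main}, it is a finite extension of an invariant measure on collections $(q_1,\dots,q_r)$. Ordering the collection is another finite extension. Finite extensions preserve entropy, and the entropy of a joining is at most the sum of the entropies of its marginals.

Let $S_j$ have genus $k_j$ and $n_j$ boundary circles. The $S_j$ have disjoint interiors, so Lemma \ref{lem:entropy} gives
\[
h(m)\leq\sum_j(6k_j-6+2n_j)=\sum_j\big(-3\chi(S_j)-n_j\big)\leq 6g-6-\sum_jn_j .
\]
If $h(m)=6g-6$, then $r=1$ and $S_1=S$. Hamenst\"adt's theorem then shows that $m$ projects to $\nu$, since the principal stratum is connected and is the only stratum of dimension $6g-6$. So $m=m_0$. Conversely, $m_0$ is isomorphic to $\nu$, so it has entropy $6g-6$ and is mixing.

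For the last assertion, let $W\subset\V$ be the set where $\Lambda(v)$ is a simple closed geodesic. It is dense, by (H1) and \cite[Theorem 10.7]{Th}. Suppose $\Lambda(v)=\alpha$. No other geodesic lamination lies in a thin collar of $\alpha$. By upper semicontinuity, $v$ has a neighborhood $U$ on which $\Lambda=\alpha$; thus $W$ is open. Shrink $U$ so that the length of $\alpha$ varies on it by a factor less than $2$.

If $\psi_tU$ meets $\gamma U$ for some $\gamma\in\Mod$, then $\gamma\alpha=\alpha$. Since $\psi_t$ multiplies the length of $\alpha$ by $e^t$, we get $|t|<\log2$. So $v$ is wandering.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closed}}
A closed orbit carries an invariant measure, so it is regular by Theorem \ref{thm:main}(b). Let $\psi_Tv=\gamma v$ with $T>0$. Then $\gamma$ preserves $\Lambda(v)$ and permutes the subsurfaces $S_j$. If $\gamma$ is pseudo-Anosov, this forces $r=1$ and $S_1=S$, and $g_Tq_1=\gamma q_1$. So $q_1$ lies on the \tec axis of $\gamma$.

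Conversely, a differential $q$ on the forward oriented axis of $\gamma$ has uniquely ergodic foliations and no horizontal saddle connection. Its decorations are the chain-recurrent ways of adding disjoint diagonals to the complementary polygons of its horizontal lamination. A power of $\gamma$ fixes all of them.

In the non-orientable case every choice of diagonals is chain-recurrent, by Remark \ref{rmk:examples}. Different choices give different lines, because their maximally stretched laminations differ. This proves (a).

For (b), a closed \tec orbit in the principal stratum has exactly one closed orbit of $\psi$ above it, with the same period. Any other closed \tec orbit has a bounded number above it, with periods at least as large. By \cite[Theorem 1.2]{EMR}, the number of closed \tec orbits of period at most $R$ in a component of a stratum of complex dimension $d$ is asymptotic to $e^{dR}/(dR)$. The principal stratum has $d=h$, and all the others have $d\leq h-1$. \qed

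%=====================================================
\section{Equidistribution of geodesic rays}\label{sec:generic}

The map $\Pi$ is only Borel, and a typical ray does not lie in $\RR$. We compare an arbitrary Thurston ray with a \tec ray by means of the closed set
\[
\NN=\{(Y,\mu,\eta):\ (Y,\mu)\in\PP,\ (Y,\eta)\in\V,\ i(\mu,\eta)=1\}.
\]
By Lemma \ref{lem:busemann}, each geodesic ray converging to $[\eta]$ lifts to a path $(Y_t,e^{-t}\mu,e^t\eta)$ in $\NN$. If $\eta$ and $\mu$ bind, this path projects to the \tec ray $g_tq(\eta,\mu)$. The next lemma says that the projection can be inverted continuously at typical points.

\begin{lemma}\label{lem:continuity}
Let $q=q(\eta,\mu)$ have unit area, with $\mu$ maximal and uniquely ergodic. Let $(Y,\eta)$ be the regular point above $q$. If $(Y_n,\mu_n,\eta_n)\in\NN$ and $(\mu_n,\eta_n)\to(\mu,\eta)$, then $Y_n\to Y$.
\end{lemma}

\begin{proof}
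We first show that $Y_n$ is bounded. Each $Y_n$ has a simple closed geodesic $\alpha_n$ of length at most a constant $b=b(g)$. Then $i(\alpha_n,\eta_n)\leq b$, since $(Y_n,\eta_n)\in\V$. The collar lemma and the equality $\ell_{Y_n}(\mu_n)=1$ also bound $i(\alpha_n,\mu_n)$. As $\eta$ and $\mu$ bind, the curves $\alpha_n$ lie in a finite set.

Suppose that a subsequence of $Y_n$ converges to $[\zeta]\in\PML$. We may assume that $\alpha_n=\alpha$ along it. There are $c_n\to0$ with $c_n\ell_{Y_n}\to i(\zeta,\cdot)$ uniformly on compact sets. Hence $i(\zeta,\mu)=0$ and $i(\zeta,\alpha)=0$. The first equality gives $\supp\zeta=\supp\mu$, because $\mu$ is minimal and filling. But then $\zeta$ crosses $\alpha$, a contradiction.

Let $Y'$ be a limit point of $Y_n$. Then $(Y',\mu,\eta)\in\NN$. By Lemma \ref{lem:busemann}, $\mu$ is maximally stretched along the orbit of $v'=(Y',\eta)$. So $\Lambda(v')=\supp\mu$. Ideal triangles are regular, and a harmonic diffeomorphism from $\C$ onto one has Hopf differential of degree one, which is a monomial after a translation. Thus $v'$ is regular and lies above $q$. Since $\Pi$ is injective, $Y'=Y$.
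\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $G$ be the set of $[\eta]$ which are filling and uniquely ergodic and are the vertical class of some differential whose forward orbit equidistributes to $\nu$. By \cite{Ma2}, the Birkhoff theorem and the local product structure of $\nu$, the set $G$ has full measure.

Let $[\eta]\in G$. By \cite{Ma1}, any two \tec rays of unit area differentials with vertical lamination $\eta$ are asymptotic. The extremal length of $\eta$ is $e^{-2t}$ along both, so no time shift is needed. A differential depends continuously on its Riemann surface and its vertical foliation. The two orbits therefore approach each other while they lie in a compact subset of $\QM$. Hence \emph{every} unit area differential with vertical class $[\eta]$ has an equidistributed forward orbit.

Let $Y_t$ be as in the statement, and choose $\mu$ with $(Y_0,\mu,\eta)\in\NN$. As $\eta$ is filling and $i(\eta,\mu)=1$, the pair binds. The orbit $q_t=g_tq(\eta,\mu)$ equidistributes to $\nu$, and $(Y_t,e^{-t}\mu,e^t\eta)\in\NN$.

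For $q\in\QM$, let $F^+(q)$ and $F^-(q)$ be the largest and smallest limit points of $F(Y_n',\eta_n')$, over all sequences $(Y_n',\mu_n',\eta_n')\in\NN$ such that $\eta'_n,\mu'_n$ bind and $q(\eta_n',\mu_n')\to q$. Such sequences exist, because differentials with maximal, uniquely ergodic horizontal lamination are dense. The functions $F^+$ and $F^-$ are bounded, and are respectively upper and lower semicontinuous. They satisfy
\[
F^-(q_t)\leq F(Y_t,e^t\eta)\leq F^+(q_t).
\]
By Lemma \ref{lem:continuity}, both agree $\nu$-almost everywhere with $F\circ\Pi^{-1}$. The portmanteau theorem gives
\[
\limsup_{T\to\infty}\frac1T\int_0^TF(Y_t,e^t\eta)\,dt\leq\int F^+d\nu=\int F\,dm_0 ,
\]
and $F^-$ gives the matching lower bound.

Finally, $m_0$ is the image under $J$ of the normalized Liouville measure, and $J$ commutes with the projections to $\M$. So $m_0$ projects to the normalized Holmes--Thompson volume.
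\end{proof}

%=====================================================
\end{document}
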